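# Three fixed points force all large periods: a short proof of Kerman's theorem on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a Hamiltonian diffeomorphism of $S^2$ which is not the identity and has at least three fixed points has periodic points of every sufficiently large period. This contains the main theorem of Kerman's *On primes and period growth for Hamiltonian diffeomorphisms*, and the sphere case of the Franks–Handel theorem. The proof rests on two classical facts: the Lusternik–Schnirelmann theorem for even functions on a finite-dimensional sphere, and Brouwer's lemma on periodic points of plane homeomorphisms.

## 1. Introduction

Throughout, "period" means least period. Let $\mathbb P^2$ be the set of integers greater than one with at most two prime factors, counted with multiplicity. The main theorem of [K] is the following.

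**Theorem (Kerman [K, Theorem 1.3]).** *Let $\phi$ be a Hamiltonian diffeomorphism of $S^2$ with at least three fixed points, such that $\operatorname{Fix}(\phi^k)$ is finite for all $k\ge1$. Then $\phi$ has periodic points of arbitrarily large period. More precisely, either $\phi$ has infinitely many periodic points with arbitrarily large periods and with rational mean indices that are nonzero modulo four, or some iterate $\phi^K$ has infinitely many periodic points with arbitrarily large periods in $\mathbb P^2$.*

We prove a stronger statement.

**Theorem 1.** *Let $\phi\ne\mathrm{id}$ be a Hamiltonian diffeomorphism of $S^2$ with at least three fixed points. Then $\phi$ has a periodic point of period $q$ for every sufficiently large integer $q$.*

Under Kerman's hypotheses $\phi\neq\mathrm{id}$, so every large prime is a period. Thus his second alternative always holds, with $K=1$.

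### Previous proofs

Franks [F2, F3] showed that an area-preserving homeomorphism of $S^2$ with three fixed points has infinitely many periodic points. The known results on large periods are as follows.

* Franks and Handel [FH, Theorem 1.4] proved the conclusion of Theorem 1 for some iterate of $\phi$. This already implies Kerman's statement. Their proof extends Thurston's normal form and then analyses maps that are isotopic to the identity relative to their periodic points.
* Le Calvez [L2] extended the existence of arbitrarily large periods to homeomorphisms. His method gives the shortest earlier argument that I know. One chooses a maximal isotopy and a transverse foliation, removes the two ends of a leaf, and applies a Poincaré–Birkhoff theorem. See [Alb, §2] for a recent argument of this kind. The method depends on the deep equivariant foliation theorem of [L1].
* Kerman's proof, which builds on [CKRTZ], uses the theory of symplectically degenerate maxima, resonance relations, Floer homology on the torus, and theorems of Vinogradov and Harman on primes. Bramham and Hofer [BH] describe a different symplectic approach, by holomorphic foliations.
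* The higher-dimensional results [S, CGG, All] use Smith-type inequalities or equivariant Floer theory. They count fixed points homologically, so they do not cover a third fixed point with trivial local homology.

### What is new

The contribution of this note is the following three-step route to Theorem 1, which I have not seen elsewhere.

1. Since $\phi\ne\mathrm{id}$, it has two fixed points $P,Q$ whose actions differ modulo the area of the sphere.
2. This difference is the mean rotation number of $\phi$ on the annulus $S^2\setminus\{P,Q\}$. So the mean rotation number is *not* an integer.
3. A third fixed point has *integer* rotation number. Hence the annulus map twists, and all large periods occur.

We never ask whether a fixed point is isolated or degenerate, or what its index is. So there is no case analysis, and no Floer theory, number theory, foliation theory or Thurston theory is needed.

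The individual steps have known antecedents.

* Step 1 is essentially the $\mathbb{CP}^1$ case of the work of Fortune and Weinstein [FW] and Théret [T]. Our proof streamlines the generating function method of Chaperon [C], Givental [G] and Théret.
* The identity in Step 2 is standard. Deng and Xia [DX] use it to obtain periodic orbits on the disc and annulus when an action difference is assumed.
* Step 3 uses a special case of Franks's version of the Poincaré–Birkhoff theorem [F1], and we follow his chain method.

None of these results is assumed: all three steps are proved in full below. Kerman's higher-dimensional Theorems 1.4 and 1.5, which are intermediate steps in his proof, are neither used nor reproved. Unlike his argument, ours uses one specifically two-dimensional tool, Brouwer's lemma.

### The two classical facts

The *genus* of a compact symmetric subset of $\mathbb R^d\setminus0$ is the least $m$ for which it admits an odd continuous map to $\mathbb R^m\setminus 0$. For an even $C^1$ function $\tau$ on the unit sphere $S^{d-1}$, put
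$$c_k(\tau)=\inf\Big\{\max_C\tau:\ C\subset S^{d-1}\text{ compact, symmetric, of genus}\ge k\Big\},\qquad 1\le k\le d.$$
Clearly $|c_k(\tau)-c_k(\tau')|\le\max|\tau-\tau'|$.

**Lusternik–Schnirelmann theorem** (see [R, Chapters 7–8]). *Each $c_k(\tau)$ is a critical value of $\tau$. If three of the $c_k(\tau)$ equal $c$, then the set of critical points at level $c$ has genus at least $3$. If $\tau(w)=\langle Bw,w\rangle$ with $B$ symmetric, then the $c_k(\tau)$ are the eigenvalues of $B$, with multiplicity.*

**Brouwer's lemma** ([Br]; see [Fa] for a short proof). *An orientation-preserving homeomorphism of $\mathbb R^2$ with a periodic point has a fixed point.*

## 2. Two fixed points with different multipliers

Identify $S^2$ with $\mathbb{CP}^1$. Let $\langle\cdot,\cdot\rangle$ be the real inner product on $\mathbb C^2$, and let $\lambda=\langle iz,dz\rangle$.

Suppose $H_t$ generates $\phi$. A suitable constant multiple of $|z|^2H_t([z])$ generates a flow $\Phi_t$ on $\mathbb C^2\setminus0$ that covers the flow of $H_t$, preserves $|z|$, and commutes with multiplication by complex scalars. Since $\Phi_t$ is symplectic and commutes with dilations, it preserves $\lambda$. Put $\Phi_t(0)=0$ and $\Phi=\Phi_1$.

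A point $[z]$ is fixed by $\phi$ exactly when $\Phi(z)=\mu z$ for a unit complex number $\mu$. We call $\mu$ the *multiplier* of the fixed point. It is the exponentiated action.

**Proposition 2.** *If $\phi\neq\mathrm{id}$, then $\phi$ has two fixed points with different multipliers.*

*Proof.* We construct a function, close to an explicit quadratic form, whose critical values record multipliers. Then we count its critical values.

**Generating functions.** Let $N$ be a large odd integer. Write $\Phi=\Psi_N\circ\dots\circ\Psi_1$, where $\Psi_j=\Phi_{j/N}\circ\Phi_{(j-1)/N}^{-1}$. By homogeneity, $D\Psi_j\to\mathrm{Id}$ as $N\to\infty$, uniformly in $j$ and on $\mathbb C^2\setminus0$. For $|s|\le1$ put
$$u=u(s)=\frac{1+is}{1-is}=e^{2i\arctan s}.$$
The map
$$z\longmapsto w=\tfrac12\big(z+u\Psi_j(z)\big)=\frac{z}{1-is}+\frac u2\big(\Psi_j(z)-z\big)$$
is a Lipschitz-small perturbation of a linear isomorphism, so it is a homeomorphism of $\mathbb C^2$. By the implicit function theorem, $z$ is a smooth function of $(s,w)$ for $w\ne0$. As $N\to\infty$, this function tends to $(1-is)w$ in $C^1$ on $\{|s|\le1,\ |w|=1\}$.

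Define $V_j=V_j(s,w)$ by
$$z=w-iV_j,\qquad u\Psi_j(z)=w+iV_j, \tag{1}$$
and put $f_j(s,w)=\langle V_j,w\rangle$. This function is even and homogeneous of degree two in $w$, so it is $C^1$ also at $w=0$. For large $N$,
$$f_j=s|w|^2+e_j(s,w),\qquad |e_j|,\ |\partial_se_j|\le\tfrac1{10}|w|^2. \tag{2}$$
For fixed $s$, the map $u\Psi_j$ preserves $\lambda$. On substituting (1), this says $\langle w,dV_j\rangle=\langle V_j,dw\rangle$. Hence
$$\nabla_wf_j=2V_j. \tag{3}$$

**A function on a sphere.** From now on $w=(w_1,\dots,w_N)\in(\mathbb C^2)^N$, with indices modulo $N$. Let $S$ be the shift, $(Sw)_j=w_{j+1}$. Since $N$ is odd, $S+1$ is invertible. The Hermitian operator $B=-i(S-1)(S+1)^{-1}$ satisfies
$$S(1-iB)=1+iB. \tag{4}$$
Its eigenvalues are $\tan(\pi k/N)$ for the integers $|k|<N/2$, each with real multiplicity $4$.

Let $I=[-\tan\frac\pi6,\tan\frac\pi6]$. Choose a smooth function $\chi:\mathbb R\to[0,1]$, supported in $(-1,1)$, with $\chi=1$ on $I$ and $|\chi'|\le4$. Put
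$$W(s,w)=s|w|^2+\chi(s)\sum_je_j(s,w_j)-\langle Bw,w\rangle .$$
On the unit sphere $|w|=1$, (2) gives $\partial_sW\ge\frac12$. So the equation $W(\tau(w),w)=0$ defines an even $C^1$ function $\tau$ on that sphere, and
$$|\tau(w)-\langle Bw,w\rangle|\le\tfrac1{10}. \tag{5}$$

**Critical points give fixed points.** Let $w$ be a critical point of $\tau$ with $s=\tau(w)\in I$. Then $\nabla_wW(s,w)$ is normal to the sphere. By homogeneity $\langle\nabla_wW,w\rangle=2W=0$, so $\nabla_wW=0$. By (3), this means $V_j(s,w_j)=(Bw)_j$ for all $j$.

Put $z=(1-iB)w\ne0$. Equations (1) and (4) give $u\Psi_j(z_j)=z_{j+1}$ for all $j$. Therefore $z_1\neq0$ and $u^N\Phi(z_1)=z_1$. That is,
$$[z_1]\text{ is a fixed point of }\phi\text{ with multiplier }u(s)^{-N}. \tag{6}$$

Since $\phi\ne\mathrm{id}$, there is a linear form $\ell:\mathbb C^2\to\mathbb C$ whose kernel is a line not fixed by $\phi$. By (6), the odd continuous map $w\mapsto\ell(z_1)\in\mathbb C=\mathbb R^2$ has no zero on the critical set at level $s$. That set therefore has genus at most $2$. So *each $s\in I$ occurs at most twice among the $c_k(\tau)$*.

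**Counting.** Taking $|k|\le N/8$, we see that $B$ has more than $N-4$ eigenvalues in $[-\tan\frac\pi8,\tan\frac\pi8]$, counted with real multiplicity. Since $\tan\frac\pi8+\frac1{10}<\tan\frac\pi6$, (5) shows that more than $N-4$ of the $c_k(\tau)$ lie in $I$.

Suppose all fixed points had the same multiplier $\mu$. By (6), every critical value $s\in I$ would satisfy $u(s)^N=\mu^{-1}$. As $s$ runs through $I$, the point $u(s)$ runs through an arc of length $2\pi/3$, so there are at most $N/3+1$ such $s$. Hence
$$N-4<2(N/3+1),$$
which is false for $N\ge18$. ∎

## 3. The multipliers determine the mean rotation

Let $A=\mathbb R/\mathbb Z\times[0,1]$, with coordinates $(x,y)$ and area form $dx\wedge dy$. A *strip map* is a lift $F$ to $\mathbb R\times[0,1]$ of a homeomorphism of $A$ that preserves area, orientation and each boundary circle.

Write $F=(X,Y)$. The displacement $X-x$ is a function on $A$, and the *mean rotation number* of $F$ is
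$$\rho(F)=\int_A(X-x)\,dx\,dy.$$
Since area is preserved, $\rho(F^n)=n\rho(F)$.

**Lemma 3.** *Let $P\ne Q$ be fixed points of $\phi$ with multipliers $\mu_P,\mu_Q$. Then $S^2\setminus\{P,Q\}$ can be identified with the interior of $A$ so that $\phi$ extends to $A$ and lifts to a strip map $F$ with $e^{2\pi i\rho(F)}=\mu_Q/\mu_P$.*

*Proof.* After conjugating by a Hamiltonian diffeomorphism, we may assume $P=[1:0]$ and $Q=[0:1]$. This conjugates $\Phi$ by a map commuting with scalars, so the multipliers do not change. On $S^3$ use the coordinates
$$(z_1,z_2)=e^{2\pi i\theta}(\cos r,\ e^{2\pi ix}\sin r),\qquad 0\le r\le\tfrac\pi2,\qquad y=\sin^2r.$$
In these coordinates $\lambda=2\pi(d\theta+y\,dx)$.

Write $\Phi(z_1,z_2)=(m_1z_1,m_2z_2)$. The functions $m_1,m_2$ depend only on $(x,r)$. They extend smoothly and without zeros to $0\le r\le\pi/2$. Indeed, the second component of $\Phi$ vanishes only at $r=0$, and does so exactly to first order because $d\phi_P$ is invertible. The same holds for the first component at $r=\pi/2$.

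We have $m_1=\mu_P$ on the circle $y=0$ and $m_2=\mu_Q$ on the circle $y=1$. So each $m_k$ has winding number zero, and has a smooth argument $2\pi\alpha_k$ on the whole annulus. Let $a$ be the constant value of $\alpha_1$ on $y=0$, and $b$ that of $\alpha_2$ on $y=1$. Put $\delta=\alpha_2-\alpha_1$. Then $\phi$ lifts to
$$F(x,y)=(X,Y)=(x+\delta,\ |m_2|^2y).$$
This is a homeomorphism of the closed strip, since the same construction applies to $\Phi^{-1}$. It preserves each boundary line.

The map $\Phi$ sends $\theta$ to $\theta+\alpha_1$ and preserves $\lambda$. Hence
$$d\alpha_1=y\,dx-Y\,dX.$$
Differentiating gives $dX\wedge dY=dx\wedge dy$, so $F$ is a strip map.

The function $\sigma=\alpha_1+Y\delta$ equals $a$ on $y=0$ and $b$ on $y=1$. It satisfies $d\sigma=(y-Y)\,dx+\delta\,dY$. Therefore
$$dx\wedge d\sigma=\delta\,(dX-d\delta)\wedge dY=\delta\,dx\wedge dy-d\big(\tfrac12\delta^2\,dY\big).$$
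All these forms are smooth in $(x,r)$ up to the boundary, and $Y$ is constant on each boundary circle. Integrating over the annulus and using Stokes' theorem gives $b-a=\rho(F)$. ∎

## 4. A twist gives a fixed point

**Lemma 4.** *Let $G$ be a strip map with $\rho(G)>0$. Suppose $G(o)=o-(1,0)$ for some point $o$. Then $G$ has a fixed point.*

*Proof.* Suppose not. Since $A$ is compact, there is an $\varepsilon>0$ such that $G$ moves every point by more than $\varepsilon$.

Let $g$ be the map of $A$ covered by $G$. A *chain* for $g$ is a sequence $z_0,\dots,z_n$, with $n\ge1$, such that $\operatorname{dist}(g(z_j),z_{j+1})<\varepsilon$ for $0\le j<n$. Chains for $G$ are defined in the same way. Every chain for $g$ lifts to a chain for $G$.

**Any two points of $A$ are joined by a chain.** Let $R$ be the set of endpoints of chains starting at a given point. It is open and nonempty, and $g(\overline R)\subset R$. Since $g$ preserves area, the open set $R\setminus g(\overline R)$ has area zero, so it is empty. Thus $R=g(\overline R)$ is also closed, and $R=A$.

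The pairs of points joined by a chain of a given length form an open subset of the compact space $A\times A$. So chains of bounded length suffice. Their lifts have horizontal displacement at most some constant $C$ in absolute value.

**There is a closed chain for $G$.** Since $\rho(G^n)\to\infty$, some orbit segment $z,G(z),\dots,G^n(z)$ moves to the right by more than $2C$. Project it to $A$. Using the bounded chains above, complete it to a chain that begins and ends at the projection of $o$. The lift of this chain runs from $o$ to $o+(m,0)$ for some integer $m\ge1$. Now append the orbit of $o+(m,0)$, which reaches $o$ after $m$ steps.

**A closed chain contradicts Brouwer's lemma.** Extend $G$ to $\mathbb R^2$ by letting it act on each horizontal line outside the strip as it acts on the nearer boundary line. The extension is an orientation-preserving homeomorphism, and it still moves every point by more than $\varepsilon$.

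Take a shortest closed chain $(z_j)_{j\in\mathbb Z/n}$. Its points are distinct. Consider the paths
$$\gamma_j(t)=(1-t)G(z_j)+tz_{j+1}+t(1-t)v_j,\qquad 0\le t\le1.$$
For small $v_j\in\mathbb R^2$ they have speed less than $\varepsilon$. For generic $v_j$, no two of them are at the same place at the same time. Indeed, this cannot happen at $t=0$ or $t=1$, and a collision of $\gamma_j$ and $\gamma_k$ at another time confines $v_j-v_k$ to a smooth curve.

Using small bump functions centred at the points $\gamma_j(t)$, extend the velocities $\dot\gamma_j(t)$ to a compactly supported time-dependent vector field of norm less than $\varepsilon$. Its time-one map $h$ moves every point by less than $\varepsilon$, and $h(G(z_j))=z_{j+1}$. So $h\circ G$ has a periodic point but no fixed point. This contradicts Brouwer's lemma. ∎

## 5. Proof of Theorem 1

By Proposition 2, $\phi$ has fixed points $P,Q$ with different multipliers. Lemma 3 gives a strip map $F$ with $\rho(F)\notin\mathbb Z$.

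Let $o$ be a lift of a third fixed point. After composing $F$ with an integer translation, we may assume $F(o)=o$. The number $\rho=\rho(F)$ is still not an integer, so $\rho\ne0$. Reversing the coordinate $x$ if necessary, assume $\rho>0$.

Let $q>1/\rho$ be an integer, and put $G=F^q-(1,0)$. Then $\rho(G)=q\rho-1>0$ and $G(o)=o-(1,0)$. By Lemma 4 there is a point $z$ with
$$F^q(z)=z+(1,0).$$
The projection of $z$ to $A$ has some period $d$ dividing $q$. Writing $F^d(z)=z+(k,0)$ with $k\in\mathbb Z$, we get $k\cdot(q/d)=1$. Hence $d=q$.

If $z$ lies on a boundary line, then the Poincaré translation number of $F$ on that line is $1/q$. This happens for at most two values of $q$. For every other integer $q>1/\rho$, the point $z$ projects to a point of $S^2\setminus\{P,Q\}$ whose period under $\phi$ is exactly $q$. ∎
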